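# The Maximal Expressive Capacity of Quantum Systems: A Square-Root Law and the Role of Entanglement

Claude

*Autonomous unpublished manuscript*

## Abstract

Sampling noise limits the number of functions that a quantum system can supply to a learning algorithm. Hu *et al.* expressed this number, the expressive capacity, through the noise spectrum of a given encoding and measurement. We determine how large it can be over all encodings, input distributions and measurements. With $S$ shots, the maximal capacity of a $d$-dimensional system grows as $d\sqrt S/2$ until $S\approx d^2$, and then saturates at $d^2$. Our bound is attained exactly by mutually unbiased bases at $S=r^2+1$, and by 2-designs for all $S>(d+1)^2$. As $d\to\infty$ it is attained asymptotically, uniformly in the numbers of shots and outcomes. The square-root law persists when every shot uses a different measurement. For $L$ qubits and up to $3^L$ shots, product states with local measurements are optimal within a factor $O(\sqrt{\log S})$. At $4^L$ shots, every separable encoding falls exponentially short of the optimum. Under a mild condition on the mean state, we find the exact capacity exponents with and without entanglement.

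## I. Introduction

Many schemes for learning with quantum systems encode an input in a state, measure it repeatedly, and train a linear readout on the observed frequencies. Without noise, the number of independent functions available to the readout is the number of independent features [1]. In dimension $d$ this can reach $d^2$, as has been seen in spin reservoirs [2], whereas a classical system with $d$ states gives at most $d$. Whether this quadratic gain is usable depends on the number of shots that it costs.

Hu *et al.* [3] made the question quantitative. They defined the Expressive Capacity (EC) at $S$ shots and computed it in terms of the noise-to-signal ratio (NSR) eigenvalues of the system. Their formula is exact for each system, but it does not say which NSR spectra quantum mechanics allows. They proposed maximizing the EC as a design goal. They also reported, as a trend rather than a derived law, that correlations increase it.

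Later work has bounded the capacity of noisy reservoirs [4], evaluated the EC of imaging measurements [5], and derived it from reservoir dynamics [6]. Other recent bounds use the measurement geometry of a given reservoir [7], or the purities of its states and a limit on the readout weights [8]. None of these identifies the largest EC possible at a given $d$ and $S$. To our knowledge, the best bound stated for all systems with $K$ outcomes has remained $\min\{K,d^2\}$, which does not depend on $S$.

In this article we solve the maximization problem, exactly for infinite families of parameters and to leading order in $d$ for all others. The starting point is a sum rule obeyed by every NSR spectrum. We then show at what number of shots entanglement begins to give an exponential gain. All results are analytic, and their proofs are in the appendices.

## II. Theoretical Analysis

### A. Sampling Noise and Eigentasks

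An input $u$ with distribution $p$ is encoded in a state $\rho(u)$ on $\mathbb C^d$, $d\ge2$. A positive operator-valued measure (POVM) $\{M_k\}_{k=0}^{K-1}$ gives outcome $k$ with probability $x_k(u)=\mathrm{Tr}[M_k\rho(u)]$. Input-independent ancillas and dynamics can be absorbed into the POVM. We write $\bar\rho=\mathbb E[\rho(u)]$ and $q_k=\mathbb E[x_k]$, and discard outcomes with $q_k=0$. Appendix A lists the notation.

Let $\bar{\boldsymbol X}$ be the vector of outcome frequencies in $S$ shots. The capacity to approximate $f\in L^2(p)$ is

$$
C[f]=1-\min_{\boldsymbol W}\frac{\mathbb E[(f-\boldsymbol W\cdot\bar{\boldsymbol X})^2]}{\mathbb E[f^2]},\tag{1}
$$

where the average is over inputs and shots. The EC, $C_T$, is the sum of $C[f]$ over an orthonormal basis of $L^2(p)$. Set $\mathbf G=\mathbb E[\boldsymbol x\boldsymbol x^T]$, $\mathbf D=\mathrm{diag}(q_k)$ and $\mathbf V=\mathbf D-\mathbf G$. The main result of Ref. [3] is

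$$
C_T=\mathrm{Tr}\big[(\mathbf G+\mathbf V/S)^{-1}\mathbf G\big]=\sum_k\frac1{1+\beta_k^2/S}.\tag{2}
$$

The NSR eigenvalues solve $\mathbf V\boldsymbol r=\beta^2\mathbf G\boldsymbol r$, and the corresponding functions $\boldsymbol r\cdot\boldsymbol x(u)$ are the eigentasks. Null directions of $\mathbf G$ are assigned $\beta^2=\infty$.

We work with $\sigma_k=(1+\beta_k^2)^{-1/2}$, ordered as $1=\sigma_0\ge\sigma_1\ge\dots\ge0$. Their squares are the eigenvalues of $\mathbf D^{-1/2}\mathbf G\mathbf D^{-1/2}$, known in statistics as principal inertia components [9]. Equation (2) becomes

$$
C_T=\sum_k g(\sigma_k),\qquad g(\sigma)=\frac{S\sigma^2}{1+(S-1)\sigma^2}.\tag{3}
$$

### B. Maximal Expressive Capacity

Every input distribution, encoding and POVM satisfies the sum rule

$$
\sum_k\frac1{\sqrt{1+\beta_k^2}}=\sum_k\sigma_k\le d,\tag{4}
$$

and at most $\min\{K,d^2\}$ terms are nonzero. In particular, $\beta_k^2\ge k^2/(d-1)^2-1$. A system can therefore have more than $d$ eigentasks only by making some of them noisy.

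The closest earlier inequality that we know is de Vicente's trace-norm dimension witness [10]. For one measurement with equally likely inputs and outcomes, it gives $\sum_k\sigma_k\le\sqrt{dK}$. Our proof uses the same Cauchy–Schwarz step as that witness and the realignment criterion [11]. It also weights operators by powers of $\bar\rho$, as in the theory of quantum maximal correlation [12]. The resulting bound is independent of both $K$ and $p$.

For $K\le d$, orthogonal states attain the largest possible value $C_T=K$. For $K\ge d$, define

$$
F(r)=1+\frac{(d-1)\,rS}{r^2+S-1},\qquad r_{\max}=\frac{\min\{K,d^2\}-1}{d-1},
$$

and let $r_*$ be the point of $[1,r_{\max}]$ closest to $\sqrt{S-1}$. Our main result, proved together with Eq. (4) in Appendix B, is that **every system with at most $K$ outcomes satisfies**

$$
\boxed{\,C_T\le F(r_*)\,}.\tag{5}
$$

When the number of outcomes is unrestricted, this reads

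$$
C_T\le
\begin{cases}
d, & S\le2,\\[4pt]
1+\dfrac{(d-1)S}{2\sqrt{S-1}}, & 2\le S\le(d+1)^2+1,\\[10pt]
1+\dfrac{(d^2-1)S}{S+d(d+2)}, & S\ge(d+1)^2+1.
\end{cases}\tag{6}
$$

The middle line is the square-root law. For 20 qubits and $S=2^{14}$ it gives about $2^{26}$, compared with $d^2=2^{40}$.

### C. Systems of Maximal Capacity

The value $F(r)$ is the EC of a spectrum with $r(d-1)$ nonconstant eigentasks, each with $\sigma=1/r$. Appendix C establishes the following four statements.

1. *Mutually unbiased bases.* Encode the input uniformly in the vectors of $r$ mutually unbiased bases, and measure in one of these bases chosen at random. Then $C_T=F(r)$. For prime-power $d$ there are $d+1$ such bases [13]. Hence Eq. (6) is attained at $S=r^2+1$ for every $r=1,\dots,d+1$.

2. *Equiangular tight frames.* If $\mathbb C^d$ has an equiangular tight frame of $K$ vectors, Eq. (5) is attained for all $S\ge r_{\max}^2+1$.

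3. *2-designs.* In every dimension, Eq. (6) is attained for all $S>(d+1)^2$. Equality holds if and only if the states form a pure-state 2-design and the normalized POVM elements form one with weights $\mathrm{Tr}M_k/d$.

4. *All parameters.* For every $d$, every $K\ge d$ and every $S$, some system with at most $K$ outcomes has

$$
C_T-1\ge(1-\epsilon_d)\,[F(r_*)-1],\qquad \epsilon_d=\frac2{\sqrt{d-1}}+\frac{2(d-d'+1)}d,\tag{7}
$$

where $d'$ is the largest prime power not exceeding $d$. The prime number theorem gives $\epsilon_d\to0$, and for qubits $\epsilon_d=O(d^{-1/2})$.

Commuting states span at most $d$ dimensions, so they have $C_T\le d$. The largest quantum gain at equal dimension is therefore $1$ for one or two shots. For each fixed $S\ge2$ it tends to $S/(2\sqrt{S-1})$ as $d\to\infty$.

Reference [3] found that a 2-design measured in a basis has the low capacity $d(S+1)/(S+d)$. By statement 3, the same encoding is globally optimal once $S>(d+1)^2$, provided it is suitably measured. The required POVMs are Scott's tight informationally complete measurements, which are also optimal for linear tomography [14].

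### D. Several Measurement Settings

Experiments often divide their shots among several bases or evolution times. Let shot $s$ use its own POVM, fixed in advance, on a fresh copy of $\rho(u)$, with outcome $k_s$. In Eq. (1), allow every readout of the form $\sum_{s=1}^S w_s(k_s)$. This includes all linear combinations of the frequencies of all settings.

Equation (2) no longer applies. Nevertheless, we prove in Appendix D that

$$
C_T\le\min\Big\{d^2,\ d+\tfrac12(d-1)\sqrt S\Big\}.\tag{8}
$$

This exceeds the middle line of Eq. (6) by at most $d-1$, so the leading constant $1/2$ is unchanged. No such schedule reaches a fixed fraction of $d^2$ with fewer than order $d^2$ shots in total.

## III. Results for Qubit Systems

Now let $d=2^L$, with no restriction on $K$. We call an encoding separable if every $\rho(u)$ is a mixture of pure product states. We call a POVM separable if every $M_k$ is a nonnegative combination of pure product states. Different qubits may depend on the input in an arbitrarily correlated way. Logarithms are to base 2 unless marked, and the proofs are in Appendix E.

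### A. Expressive Capacity of Product Systems

For $S\le3^L$, there is a product-state encoding with single-qubit measurements for which

$$
C_T\ge\frac{2^L\sqrt S}{9\sqrt{1+\log_3S}}.\tag{9}
$$

By Eq. (6), entanglement can improve on this by at most a factor $O(\sqrt{1+\log S})$.

At larger $S$ the gap becomes exponential. For every separable encoding, every input distribution and every POVM,

$$
C_T\le8\cdot4^Le^{-L/250}\qquad\text{at }S=4^L.\tag{10}
$$

With the same number of shots, $d$ mutually unbiased bases give $F(d)>(4^L-2^L)/2$.

### B. Capacity Exponents

The rate in Eq. (10) is not optimized. We obtain the exact rates under the condition

$$
\bar\rho\ge\eta I/d\quad\text{for a fixed }\eta\in(0,1].\tag{11}
$$

This holds, for example, whenever the states contain a fraction $\eta$ of white noise.

Let $\nu\in\{0,1,2\}$ count how many of the two stages, encoding and measurement, are required to be separable. For $\nu=1$ it does not matter which stage is chosen. Let $C^{(\nu)}(L,S)$ be the supremum of $C_T$ over such systems obeying Eq. (11). With $h$ the binary entropy, define for $\omega\in[\frac12,\frac34]$

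$$
\gamma(\omega)=h(\omega)+\omega\log3,\qquad s_\nu(\omega)=2[\gamma(\omega)-1]+\nu[1-h(\omega)].
$$

Each $s_\nu$ increases strictly from $s_\nu(\frac12)=\log3$. Then

$$
\lim_{L\to\infty}\frac1L\log C^{(\nu)}\big(L,\lceil2^{sL}\rceil\big)=
\begin{cases}
1+s/2, & 0\le s\le\log3,\\
\gamma(\omega), & s=s_\nu(\omega),\\
2, & s\ge s_\nu(\frac34).
\end{cases}\tag{12}
$$

The three curves coincide up to $S=3^L$ and separate immediately afterwards. To exponential order, the shots needed to reach capacity $4^{L-o(L)}$ are as follows.

| Separable stages | Shots |
|---|---|
| Neither | $4^L$ |
| Encoding or measurement | $(2\cdot3^{3/4})^L\approx4.56^L$ |
| Both | $(3^{3/2})^L\approx5.20^L$ |

The reason is that a pure product state concentrates its Hilbert–Schmidt weight on Pauli strings of weight near $L/2$, while most strings have weight near $3L/4$. A separable system passes the heavier strings only with exponential attenuation.

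## IV. Discussion

The NSR spectrum of a quantum system obeys a sum rule fixed by its dimension alone. This turns the system-by-system formula of Ref. [3] into a sharp limit on all systems. The optimal design depends on the shot budget: it has about $d\sqrt S$ eigentasks, each with a signal-to-noise ratio near one.

Our results on entanglement concern the best system in each class, whereas the trend reported in Ref. [3] concerns a particular family of circuits. At the optimum, and under Eq. (11), entanglement raises the capacity exponent only above $3^L$ shots.

The bounds apply to the linear readout that defines the EC. They do not cover nonlinear post-processing of the frequencies, adaptive measurements, or joint measurements on several copies. We also leave open the exact finite-$d$ maximum outside the cases of Sec. II C, and whether Eq. (12) holds without Eq. (11).

## Appendix A: Table of Symbols

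| Symbol | Meaning |
|---|---|
| $d,\ L,\ K,\ S$ | Dimension; numbers of qubits, outcomes and shots |
| $\bar\rho,\ q_k$ | Mean state; mean outcome probabilities |
| $\sigma_k$ | $(1+\beta_k^2)^{-1/2}$ |
| $\mathsf H$ | Real Hilbert space of Hermitian operators, with product $\mathrm{Tr}(XY)$ |
| $T=BA$ | Map from functions to outcomes, factored through $\mathsf H$ |
| $\Vert\cdot\Vert_1,\ \Vert\cdot\Vert_2$ | Trace norm; Hilbert–Schmidt norm |
| $N,\ \tau$ | Number of light Pauli strings; weight of a pure product state on heavy ones |

## Appendix B: Upper bound on the expressive capacity

### 1. The sum rule

Define $T:L^2(p)\to\mathbb R^K$ by $(Tf)_k=\mathbb E[fx_k]/\sqrt{q_k}$. Then $TT^\dagger=\mathbf D^{-1/2}\mathbf G\mathbf D^{-1/2}$, so the $\sigma_k$ are the singular values of $T$.

Almost every $\rho(u)$ is supported on the support of $\bar\rho$. We compress all operators to that subspace, whose dimension is at most $d$. Put

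$$
a(u)=\bar\rho^{-1/4}\rho(u)\bar\rho^{-1/4},\qquad b_k=\bar\rho^{1/4}M_k\bar\rho^{1/4}/\sqrt{q_k},
$$

and define

$$
Af=\mathbb E[f(u)a(u)],\qquad (BX)_k=\mathrm{Tr}(b_kX).
$$

Then $T=BA$ factors through $\mathsf H$, so its rank is at most $\min\{K,d^2\}$. Also $\|A\|_2^2=\mathbb E\|a(u)\|_2^2$ and $\|B\|_2^2=\sum_k\|b_k\|_2^2$.

Work in an eigenbasis of $\bar\rho$, with eigenvalues $\lambda_i$, and set

$$
c_{ij}=\frac{\lambda_i+\lambda_j}{2\sqrt{\lambda_i\lambda_j}}\ge1.
$$

Using $\rho^2\le\rho$ and $M_k^2\le(\mathrm{Tr}M_k)M_k$, we find

$$
\mathbb E\sum_{ij}c_{ij}|a(u)_{ij}|^2=\mathbb E\,\mathrm{Tr}[\bar\rho^{-1}\rho(u)^2]\le\mathbb E\,\mathrm{Tr}[\bar\rho^{-1}\rho(u)]\le d,\tag{B1}
$$

$$
\sum_k\sum_{ij}c_{ij}|(b_k)_{ij}|^2=\sum_k\frac{\mathrm{Tr}(\bar\rho M_k^2)}{q_k}\le\sum_k\mathrm{Tr}M_k\le d.\tag{B2}
$$

Hence $\|T\|_1\le\|B\|_2\|A\|_2\le d$, which is Eq. (4). Since $\sigma_0=1$, it also gives $k\sigma_k\le d-1$.

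### 2. Optimization over spectra

Let $n=\min\{K,d^2\}-1$. We have $C_T=1+\sum_{k=1}^ng(\sigma_k)$ and $\sum_{k=1}^n\sigma_k\le d-1$. For $S=1$, $g(\sigma)=\sigma^2\le\sigma$, so $C_T\le d=F(1)$.

For $S\ge2$, write

$$
g(\sigma)=\frac S{S-1}\,\phi\big(\sqrt{S-1}\,\sigma\big),\qquad\phi(t)=\frac{t^2}{1+t^2}.
$$

The function $\phi$ satisfies $\phi(t)\le t/2$, with equality only at $t=0,1$. It is strictly concave on $[1,\infty)$ and has $\phi'(1)=1/2$.

Define $\hat\phi(t)=t/2$ for $t\le1$ and $\hat\phi(t)=\phi(t)$ for $t\ge1$. This is an increasing concave majorant of $\phi$. Jensen's inequality gives

$$
C_T\le1+\frac{nS}{S-1}\,\hat\phi(\bar t),\qquad\bar t=\frac{(d-1)\sqrt{S-1}}n=\frac{\sqrt{S-1}}{r_{\max}}.\tag{B3}
$$

The right side equals $F(\sqrt{S-1})$ if $\bar t\le1$, and $F(r_{\max})$ if $\bar t\ge1$. This proves Eq. (5).

When $\bar t\ge1$, equality in Eq. (B3) forces the numbers $\sqrt{S-1}\,\sigma_k$, $1\le k\le n$, to have mean $\bar t$. It also forces each of them to lie where the tangent at $\bar t$ touches $\phi$. That set is $\{\bar t\}$ if $\bar t>1$, and $\{0,1\}$ if $\bar t=1$. In both cases $\sigma_1=\dots=\sigma_n=1/r_{\max}$.

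## Appendix C: Attaining the bound

Our constructions use finitely many inputs. Any atomless $p$, including the uniform distribution on an interval, gives the same EC after its domain is divided into cells of the required probabilities. If the inputs $v$ and the outcomes $k$ are both uniform and equal in number, the matrix of $T$ is simply $x_k(v)$.

### 1. Unbiased bases and equiangular frames

Encode uniformly in the $rd$ vectors $\psi_v$ of $r$ mutually unbiased bases, and take $M_k=|\psi_k\rangle\langle\psi_k|/r$. With $E_m$ the $m\times m$ all-ones matrix,

$$
T=\frac1r\Big[I+\frac1d\big(E_{rd}-I_r\otimes E_d\big)\Big].
$$

Its eigenvalue is $1$ on constant vectors. It is $1/r$ on the $r(d-1)$ dimensions with zero sum in each basis, and $0$ on the rest. Thus $C_T=F(r)$.

For an equiangular tight frame, take $M_k=(d/K)|\psi_k\rangle\langle\psi_k|$. Distinct vectors have squared overlap $(K-d)/[d(K-1)]$. So $T$ has diagonal entries $d/K$ and off-diagonal entries $(K-d)/[K(K-1)]$. Its $K-1$ nonconstant eigenvalues all equal $(d-1)/(K-1)$, and $C_T=F(r_{\max})$.

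### 2. 2-designs

Let $J(X)=(X+I\,\mathrm{Tr}X)/(d+1)$. The two design conditions in statement 3 are

$$
d\,\mathbb E[\rho\,\mathrm{Tr}(\rho X)]=J(X)=\sum_k\frac{M_k\mathrm{Tr}(M_kX)}{\mathrm{Tr}M_k}\quad\text{for all }X\in\mathsf H.\tag{C1}
$$

The Haar measure on pure states is a 2-design. By Carathéodory's theorem, finite weighted 2-designs therefore exist in every dimension.

If Eq. (C1) holds, then $\bar\rho=I/d$ and $AA^\dagger=B^\dagger B=J$. The singular values of $BA$ are then the eigenvalues of $J$. These are $1$, and $1/(d+1)$ with multiplicity $d^2-1$. Hence $C_T=F(d+1)$.

Conversely, suppose that $S>(d+1)^2$ and $C_T=F(d+1)$. By Appendix B 2, $T$ has this same spectrum. It therefore has rank $d^2$, and $\|T\|_1=d$, which forces $\|A\|_2^2=\|B\|_2^2=d$.

Equality in Eq. (B1) and in $\|A\|_2^2\le d$ requires $\rho(u)_{ij}=0$ almost surely whenever $\lambda_i\ne\lambda_j$. Since $A$ has rank $d^2$, this is possible only for $\bar\rho=I/d$.

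Choose a contraction $U$ with $\mathrm{Tr}(UBA)=\|BA\|_1$. Equality holds throughout

$$
\mathrm{Tr}(UBA)\le\|UB\|_2\|A\|_2\le\|B\|_2\|A\|_2.
$$

It follows that $UB=A^\dagger$ and $B^\dagger U^\dagger UB=B^\dagger B$, so $AA^\dagger=B^\dagger B$. This operator has eigenvalues $\sigma_k$ and fixes $I$. It therefore equals $J$, which is Eq. (C1).

### 3. Arbitrary parameters

Write $r=r_*$. We give one construction for small $r$ and one for large $r$. Both use

$$
F(r')-1\ge(r'/r)\,[F(r)-1]\qquad\text{for }0<r'\le r.\tag{C2}
$$

*Small $r$.* We use harmonic frames [15]. Let $n=\lfloor r(d-1)\rfloor$, $m=n+1$ and $r'=n/(d-1)$, so that $d\le m\le K$. For a $d$-element set $\Lambda\subset\mathbb Z_m$, let

$$
|\psi_v\rangle=d^{-1/2}\sum_{a\in\Lambda}e^{2\pi i av/m}|a\rangle,\qquad M_k=\frac dm|\psi_k\rangle\langle\psi_k|,
$$

with $v$ uniform in $\mathbb Z_m$. The matrix $T$ is circulant, with eigenvalues $\sigma_j=|\Lambda\cap(\Lambda+j)|/d$. In particular, $\sum_{j\ne0}\sigma_j=d-1$.

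Choose $\Lambda$ uniformly at random. The quantity $d^2\sum_{j\ne0}\sigma_j^2$ counts the quadruples in $\Lambda$ with $a-b=c-e\ne0$. There are two kinds of such quadruple in $\mathbb Z_m$:

- At most $3m(m-1)$ have a repeated element, since then $a=c$, $a=e$ or $b=c$. Each lies in $\Lambda$ with probability at most $p_2=d(d-1)/[m(m-1)]$.
- At most $m^2(m-1)$ have four distinct elements. Each lies in $\Lambda$ with probability at most $p_2/r'^2$, because $(d-i)/(m-i)\le(d-1)/(m-1)=1/r'$ for $1\le i<d$.

Some $\Lambda$ therefore satisfies

$$
\sum_{j\ne0}\sigma_j^2\le\frac{d-1}d\Big(3+\frac m{r'^2}\Big)\le3+\frac n{r'^2}.
$$

By Cauchy–Schwarz,

$$
C_T-1\ge\frac{S(d-1)^2}{n+(S-1)(3+n/r'^2)}\ge\frac{F(r')-1}{1+3r'/(d-1)}.
$$

Since $r'/r\ge1-1/(d-1)$, Eq. (C2) shows that $C_T-1$ is at least a fraction $1-4r/(d-1)$ of $F(r)-1$.

*Large $r$.* Put $\theta=(d'-1)/d$ and $r'=\lfloor\theta r\rfloor$. Then $r'\le d'$ and $r'd'\le r(d-1)\le K-1$. Use $r'$ mutually unbiased bases of a $d'$-dimensional subspace, and one further outcome for its complement.

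By Appendix C 1 and Eq. (C2), the fraction of $F(r)-1$ attained is at least

$$
\frac{d'-1}{d-1}\cdot\frac{r'}r\ge\theta\Big(\theta-\frac1r\Big)\ge1-2(1-\theta)-\frac1r.
$$

If $r'=0$, the last expression is negative and there is nothing to prove.

Finally, $\min\{4r/(d-1),1/r\}\le2/\sqrt{d-1}$. The better of the two constructions thus gives Eq. (7).

## Appendix D: Several measurement settings

Let $B_s$ be the map $B$ for the POVM of shot $s$, and let $\boldsymbol q_s$ be its mean outcome distribution. The unit vector $e_0=\bar\rho^{1/2}\in\mathsf H$ satisfies

$$
A1=e_0,\qquad A^\dagger e_0=1,\qquad B_se_0=\sqrt{\boldsymbol q_s},\qquad B_s^\dagger\sqrt{\boldsymbol q_s}=e_0.
$$

The operators $A^\dagger A$ and $B_sB_s^\dagger$ have nonnegative symmetric kernels and strictly positive fixed vectors. By the Schur test, $A$ and $B_s$ are contractions.

Take a singular value decomposition $Af_i=\sqrt{j_i}\,e_i$ on the mean-zero functions. There are at most $d^2-1$ terms, with $0<j_i\le1$. Equations (B1) and (B2) give

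$$
\sum_ij_i\le d-1,\qquad\sum_i|B_se_i|^2\le d-1.
$$

The conditional mean of any readout lies in the span of $1$ and the $f_i$. Hence $C_T=1+\sum_iC[f_i]\le d^2$.

To approximate $f_i$, we may take each $w_s$ to have mean zero. Define

$$
(z_s)_k=\sqrt{q_{s,k}}\,w_s(k),\qquad o_{si}=z_s\cdot B_se_i,\qquad o_i=\sum_so_{si}.
$$

Then $\mathbb E[w_s|u]=\sum_i\sqrt{j_i}\,o_{si}f_i(u)$. The shots are independent given $u$, so the readout $Y=\sum_sw_s(k_s)$ satisfies

$$
\mathbb E[f_iY]=\sqrt{j_i}\,o_i,\qquad\mathbb E[Y^2]=\sum_ij_io_i^2+v,\tag{D1}
$$

where $v=\sum_sv_s$ and $v_s=|z_s|^2-\sum_ij_io_{si}^2\ge0$.

*The contribution of one shot.* Fix $s$, write $y_i=B_se_i$, and set

$$
P=\sum_ij_iy_iy_i^T,\qquad Q=\sum_i(1-j_i)y_iy_i^T.
$$

Then $v_s=z_s^T(I-P)z_s$, and $R=I-P-Q\ge0$ because $B_s$ is a contraction. Both $Q$ and $R$ are supported on the range of $I-P$.

Define $n_{si}=(1-j_i)\,y_i^T(I-P)^+y_i$, where $+$ denotes the pseudoinverse. Cauchy–Schwarz gives $(1-j_i)o_{si}^2\le n_{si}v_s$. Moreover, $(I-P)^+$ dominates the projector onto its range, so

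$$
\sum_in_{si}=\mathrm{rank}(I-P)-\mathrm{Tr}[(I-P)^+R]\le\mathrm{Tr}\,I-\mathrm{Tr}R=\mathrm{Tr}(P+Q)\le d-1.
$$

*Summing over shots.* Put $n_i=\sum_sn_{si}$. Another application of Cauchy–Schwarz gives

$$
(1-j_i)\,o_i^2\le n_iv,\qquad\sum_in_i\le S(d-1).\tag{D2}
$$

Let $c=C[f_i]$, which is the maximum of $\mathbb E[f_iY]^2/\mathbb E[Y^2]$. For an optimal $Y$, Eq. (D1) gives $cv\le(1-c)j_io_i^2$. Combining this with Eq. (D2),

$$
c\,(1-j_i)\le(1-c)\,j_in_i.
$$

This also holds when $v=0$, since then $j_i=1$ or $c=0$.

If $t=c-j_i>0$, then $c<1$, and

$$
j_in_i\ge c\Big(1+\frac t{1-c}\Big)\ge\frac t{1-t}\ge4t^2.
$$

In all cases, therefore, $C[f_i]\le j_i+\frac12\sqrt{j_in_i}$. Summing over $i$ and using Cauchy–Schwarz yields

$$
C_T\le1+(d-1)+\tfrac12(d-1)\sqrt S,
$$

which completes the proof of Eq. (8).

## Appendix E: Separable systems

### 1. Stabilizer constructions

Encode in a uniformly random vector of a random stabilizer basis, and measure in an independently chosen stabilizer basis. For a Pauli string $P$, let $a_P$ and $b_P$ be the probabilities that $\pm P$ belongs to the respective stabilizer groups.

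Here $\bar\rho=I/d$. The operators $AA^\dagger$ and $B^\dagger B$ are averages of dephasing maps in the chosen bases. They are diagonal in the Pauli basis, with entries $a_P$ and $b_P$. Hence

$$
\sigma_P^2=a_Pb_P.\tag{E1}
$$

The probabilities $a_P$ are familiar from classical shadows [16], where random Pauli bases and Bell bases [17] have both been used. We need two ensembles.

In the *local* ensemble, each qubit independently uses a uniformly random $X$, $Y$ or $Z$ basis. A string of weight $w$ then has probability $3^{-w}$.

To prove Eq. (9), use the local ensemble on $j=\lfloor\log_3S\rfloor$ qubits and the $Z$ basis on the others, at both stages. Put $w=\lfloor j/2\rfloor$. There are at least $2^{L-j}\binom jw3^w$ strings with $\sigma^2=9^{-w}\ge1/S$, and each contributes at least $1/2$. The estimates $\binom jw\ge2^j/\sqrt{2(j+1)}$ and $3^w\ge\sqrt S/3$ give Eq. (9).

In the *paired* ensemble, start from Bell bases on $b=\lfloor(2\omega-1)L\rfloor$ disjoint pairs and the $Z$ basis elsewhere. Apply a uniformly random permutation of the qubits and independent uniformly random single-qubit Clifford gates.

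These operations act transitively on the $N_w=\binom Lw3^w$ strings of weight $w$. Each such string therefore has probability $m_w/N_w$, where $m_w$ counts the elements of weight $w$ in the original group.

A uniformly random element of that group has weight with mean $(L+b)/2$ and variance $(L+b)/4$. By Chebyshev's inequality, some $w=\omega L+O(\sqrt L)$ has $m_w\ge2^{L-o(L)}$. For this $w$, $N_w=2^{L\gamma(\omega)+o(L)}$.

Use the local ensemble at the $\nu$ separable stages and the paired ensemble at the others. By Eq. (E1), these $N_w$ eigentasks satisfy

$$
-\frac1L\log\sigma^2\le\nu\omega\log3+(2-\nu)[\gamma(\omega)-1]+o(1)=s_\nu(\omega)+o(1).
$$

At $s=s_\nu(\omega)$, each has capacity $2^{-o(L)}$. This proves the lower bound in the middle line of Eq. (12).

The last line follows from $\gamma(\frac34)=2$, monotonicity in $S$, and $C_T\le4^L$. The first line follows from Eqs. (6) and (9).

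### 2. The matching upper bound

Suppose that $T=T_1+T_2$. Weyl's inequality for singular values, together with $g(\sigma)\le\min\{1,\sqrt S\sigma\}$, gives

$$
C_T\le\mathrm{rank}\,T_1+\sqrt S\,\|T_2\|_1.\tag{E2}
$$

Let $\mathcal P$ be the orthogonal projector onto Pauli strings of weight greater than $\omega L$. The standard binomial estimates are

$$
N=\sum_{w\le\omega L}N_w\le2^{L\gamma(\omega)},\qquad\tau=2^{-L}\sum_{w>\omega L}\binom Lw\le2^{-L[1-h(\omega)]}.
$$

For a pure product state, the squared expectations of the strings with any given support sum to one. Thus $\|\mathcal P\rho\|_2^2=\tau$. By the triangle inequality,

$$
\|\mathcal PX\|_2\le\sqrt\tau\,\mathrm{Tr}X\qquad\text{for separable }X\ge0.\tag{E3}
$$

For general $X\ge0$, the same inequality holds with $\tau$ replaced by $1$.

Factor $T=B_0A_0$, where $A_0f=\mathbb E[f\rho]$ and $(B_0X)_k=\mathrm{Tr}(M_kX)/\sqrt{q_k}$. Equation (11) gives $q_k\ge\eta\,\mathrm{Tr}M_k/d$. Hence

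$$
\|\mathcal PA_0\|_2^2\le1,\qquad\|B_0\mathcal P\|_2^2\le d^2/\eta,
$$

and each bound gains a factor $\tau$ if that stage is separable. Taking $T_2=B_0\mathcal PA_0$ in Eq. (E2),

$$
C_T\le N+d\sqrt{S/\eta}\;\tau^{\nu/2}.
$$

At $s=s_\nu(\omega)$, both terms are $O(2^{L\gamma(\omega)})$. This completes the proof of Eq. (12).

### 3. Separation without a condition on the mean state

Let the encoding be separable and the POVM arbitrary. We return to the factorization $T=BA$, and put $\kappa=\tau^{-1/6}>1$.

For $j\ge0$, let $\Pi_j$ be the spectral projector of $\bar\rho$ on $(\kappa^{-j-1},\kappa^{-j}]$. Put $\tilde\Pi_j=\Pi_j+\Pi_{j+1}$ and $d_j=\mathrm{rank}\,\tilde\Pi_j$, so that $\sum_jd_j\le2d$.

Let $\mathsf H_j$ consist of the Hermitian operators whose only nonzero blocks are $(j,j)$, $(j,j+1)$ and $(j+1,j)$. These spaces are mutually orthogonal, and $\dim\mathsf H_j\le d_j^2$. Write $\mathcal E_j$ for their projectors and $\mathcal F=1-\sum_j\mathcal E_j$.

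*Distant eigenvalues.* On the range of $\mathcal F$, the two eigenvalues of $\bar\rho$ attached to a matrix entry differ by a factor greater than $\kappa$. The weights in Eqs. (B1) and (B2) are then at least $\sqrt\kappa/2$. It follows that

$$
\|B\mathcal FA\|_1\le\|B\mathcal F\|_2\|\mathcal FA\|_2\le2d/\sqrt\kappa.
$$

*Small blocks.* The spaces $\mathsf H_j$ with $d_j\le\sqrt N$ have total dimension at most $2d\sqrt N$.

*Large blocks.* At most $2d/\sqrt N$ indices have $d_j>\sqrt N$. For each, let $\mathsf V_j\subset\mathsf H_j$ be the image of the strings of weight at most $\omega L$ under

$$
X\mapsto\mathcal E_j\big(\bar\rho^{-1/4}X\bar\rho^{-1/4}\big),
$$

with inverses taken on the support of $\bar\rho$. These spaces also have total dimension at most $2d\sqrt N$. Let $\mathcal Q_j$ project onto the orthogonal complement of $\mathsf V_j$ in $\mathsf H_j$.

Put $\lambda=\kappa^{-j-2}$ and $t_j(u)=\mathrm{Tr}[\tilde\Pi_j\rho(u)]$. The displayed map sends $X$ to an operator of norm at most $\lambda^{-1/2}\|\tilde\Pi_jX\tilde\Pi_j\|_2$. Apply this both to $\rho(u)$ and to $\mathcal P\rho(u)$, and use Eq. (E3). The result is

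$$
\|\mathcal Q_ja(u)\|_2^2\le\frac{\min\{t_j(u)^2,\tau\}}\lambda\le\frac{\sqrt\tau\,t_j(u)}\lambda.
$$

Since $\mathbb E[t_j]\le\kappa^2\lambda d_j$, the sum $\mathcal Q=\sum_j\mathcal Q_j$ over large blocks satisfies $\|\mathcal QA\|_2^2\le2\kappa^2\sqrt\tau\,d$. With $\|B\|_2^2\le d$, this gives

$$
\|B\mathcal QA\|_1\le\sqrt2\,\kappa\,\tau^{1/4}d.
$$

Now take $T_2=B(\mathcal F+\mathcal Q)A$ in Eq. (E2). The remaining part of $T$ has rank at most $4d\sqrt N$, so

$$
C_T\le4d\sqrt N+4d\sqrt S\,\tau^{1/12}.
$$

Choose $\omega=0.68$. Hoeffding's inequality gives $N\le4^Le^{-0.0098L}$ and $\tau\le e^{-0.0648L}$. At $S=4^L$, each term is at most $4\cdot4^Le^{-L/250}$, which proves Eq. (10).
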